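# The geodesic rule in overdamped bubble collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bubble collisions at a first-order transition in the Abelian Higgs model with friction and Ohmic conductivity. Inertia is neglected, but the nonlinear dynamics of the Higgs modulus is kept in full. For planar walls whose phases differ by less than $\pi$, we prove that no phase slip occurs and that the gauge-invariant phase difference decays monotonically, at any conductivity and gauge coupling. In three dimensions we prove that, at high conductivity, a disturbance of any amplitude can barely outrun the walls. It follows that the winding number and magnetic flux enclosed by a ring of sufficiently large bubbles are those given by the geodesic rule, even when the collisions are separated by many equilibration times. For three bubbles the trapping probability tends to $1/4$.

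## I. INTRODUCTION

At a first-order phase transition, strings can appear where bubbles of the new phase close around a pocket of the old one. Estimates of their initial density rest on the geodesic rule [1]. Each bubble carries its own phase $\theta_j$, and when two bubbles merge the phase is supposed to interpolate along the shorter arc. Let $\Delta\theta_{jk}$ be $\theta_k-\theta_j$ reduced to the interval $(-\pi,\pi)$. A ring of bubbles should then enclose the winding number

$$n=\frac1{2\pi}\sum_j\Delta\theta_{j,j+1}. \tag{1}$$

For three random phases this is nonzero with probability $1/4$.

Rudaz and Srivastava [2] questioned the rule in gauge theories, and Hindmarsh, Davis and Brandenberger [3] gave a dynamical argument in its favour. Kibble and Vilenkin [4] included the plasma conductivity $\sigma$. They found that the gauge-invariant phase difference relaxes, for large $\sigma$ in a time $t_d=\sigma/e^2\eta^2$, and that each collision generates a flux $\Delta\theta_{jk}/e$. They concluded that (1) holds unless this flux escapes.

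These arguments, like the later analytic solutions of Ref. [5], fix the Higgs modulus at its vacuum value $\eta$. A phase slip is then impossible by construction, and the shorter arc enters through the initial conditions. The restriction matters. Copeland and Saffin [6] solved the full equations numerically and found extra windings, which disappeared in their simulations when enough dissipation was added. Damped walls have since been studied with simulations and simplified models [7–10]. A recent holographic study finds further departures from the rule and regards its validity as open [11], while a recent quasi-static argument for it applies to global symmetries [12]. We know of no derivation of (1) from nonlinear gauge-field equations.

There is also a difficulty in passing from one collision to several. In Ref. [4] the escape of flux is estimated from linear diffusion in the false vacuum. But a collision makes a large disturbance, attached to walls that continually release energy. One has to exclude the possibility that it is amplified and carried along them to the site of the next collision.

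Here we resolve both points in the overdamped regime. In the temporal gauge the equations are

$$\Gamma\dot\Phi={\bf D}^2\Phi-\frac{V'(|\Phi|)}{|\Phi|}\Phi,\qquad \sigma\dot{\bf A}=-\nabla\times{\bf B}+e\,{\rm Im}(\Phi^*{\bf D}\Phi), \tag{2}$$

where ${\bf D}=\nabla-ie{\bf A}$, $\Gamma$ is a friction coefficient, and $|\Phi|=\eta$ in the true vacuum. These are the time-dependent Ginzburg–Landau equations [13] with a first-order potential. They omit inertia and thermal noise, and we make no further approximation.

We shall prove (1) when $\sigma$ exceeds a threshold and the bubbles are large enough. The threshold depends neither on the phases nor on the bubble size. The result therefore covers the regime of Ref. [4], in which $t_d$ is much shorter than the interval between collisions. We begin with planar walls, where no condition on $\sigma$ is needed.

## II. OVERDAMPED FIELD EQUATIONS

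We measure fields in units of $\eta$, lengths in units of $1/e\eta$ and times in units of $\Gamma/e^2\eta^2$, and write $\sigma$ for $\sigma/\Gamma$. Then $t_d=\sigma$, and

$$\dot\Phi={\bf D}^2\Phi-F(\Phi),\qquad \sigma\dot{\bf A}=-\nabla\times{\bf B}+{\bf j},\qquad {\bf j}={\rm Im}(\Phi^*{\bf D}\Phi). \tag{3}$$

Here $X=|\Phi|$, $U=V'(X)/X$ and $F=U\Phi$. The potential may be any smooth function of $X^2$ with nondegenerate minima at $0$ and $1$, a maximum at $X_b\in(0,1)$ and no other critical point. We take $V(0)>V(1)=0$.

With ${\cal E}=\frac12|{\bf D}\Phi|^2+V+\frac12{\bf B}^2$, we have

$$(\partial_t-\nabla^2)X^2=-2|{\bf D}\Phi|^2-2XV', \tag{4}$$

$$\dot{\cal E}=-|\dot\Phi|^2-\sigma\dot{\bf A}^2+\nabla\cdot\big[{\rm Re}(\dot\Phi^*{\bf D}\Phi)+\dot{\bf A}\times{\bf B}\big]. \tag{5}$$

By (4) the bound $X\le2$ is preserved, and we assume it throughout. Where $\Phi=Xe^{i\theta}\neq0$, the gauge-invariant phase gradient is ${\bf Q}=\nabla\theta-{\bf A}$, and

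$$\begin{aligned}\dot X&=\nabla^2X-X{\bf Q}^2-V',\\ \dot{\bf Q}&=\nabla(\nabla\cdot{\bf Q}+2{\bf Q}\cdot\nabla\ln X)-\sigma^{-1}(\nabla\times\nabla\times{\bf Q}+X^2{\bf Q}).\end{aligned} \tag{6}$$

We need three general properties of these equations.

**(a) Energy spreads diffusively.** Multiply (5) by $\omega=e^{-|{\bf x}-{\bf x}_0|/\Lambda}$, integrate, and apply the Schwarz inequality to the flux term. This gives

$$\frac d{dt}\int\omega{\cal E}+\frac12\int\omega(|\dot\Phi|^2+\sigma\dot{\bf A}^2)\le\frac{\max(1,\sigma^{-1})}{\Lambda^2}\int\omega{\cal E}. \tag{7}$$

**(b) Solutions are smooth.** Suppose that in a space-time cylinder of fixed size either ${\bf A}$ is bounded in $L^2$ or the energy is bounded at each time. Then all covariant derivatives of $\Phi$, and the field strengths with all their derivatives, are bounded in a smaller cylinder with the same final time.

The second case reduces to the first by choosing the Coulomb gauge at the initial time, since (5) bounds $\dot{\bf A}$ locally in $L^2$. In the first case, (4) bounds ${\bf j}$ locally in $L^2$. Make the gauge transformation generated by the solution of $\sigma\dot\chi-\nabla^2\chi=\nabla\cdot{\bf A}$ with zero initial and boundary values. The new potential is still bounded in $L^2$, and

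$$\sigma\dot{\bf A}-\nabla^2{\bf A}={\bf j},\qquad \dot\Phi-\nabla^2\Phi=-2i\nabla\cdot({\bf A}\Phi)+O(1+|{\bf A}|^2+|\nabla{\bf A}|).$$

Interior parabolic estimates [14] give ${\bf A}\in L^{10}$ and $\nabla{\bf A}\in L^{10/3}$, then $\nabla\Phi\in L^{10}$, and then Hölder continuity of $\nabla{\bf A}$. Schauder estimates give the higher derivatives. In this gauge the system is semilinear and parabolic, so (a) and (b) also show that smooth solutions exist for all time.

**(c) The true vacuum relaxes locally.** There are $\delta_0$ and $L_0$, depending on $\sigma$, such that for every $\delta\le\delta_0$,

$${\cal E}\le\delta\ \text{ for }\ |{\bf x}-{\bf x}_0|\le L_0,\ 0\le t_0-t\le L_0\quad\Longrightarrow\quad{\cal E}({\bf x}_0,t_0)\le\delta/2. \tag{8}$$

If not, take counterexamples with $\delta\to0$ and $L_0\to\infty$, and divide $X-1$ and ${\bf Q}$ by $\sqrt\delta$. By parabolic estimates a subsequence converges, with its spatial gradients, to a nonzero solution of the linearization of (6) that is bounded for all past times. The linear propagator is bounded in the supremum norm by $Ce^{-V''(1)t}$ for $X-1$ and by $Ce^{-t/\sigma}$ for ${\bf Q}$. No such solution can therefore exist.

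Let us now describe the bubbles. A plane wall is a solution $\Phi=e^{i\theta}\varphi(s)$, ${\bf A}=0$, with constant $\theta$ and $s=\hat{\bf n}\cdot{\bf x}-vt-z_0$, where

$$\varphi''+v\varphi'=V'(\varphi),\qquad\varphi(-\infty)=1,\quad\varphi(\infty)=0. \tag{9}$$

It exists for a unique $v>0$, and it has $\varphi'<0$ and exponential tails [15].

We shall use the comparison functions of Fife and McLeod [15]. Suppose that a curved wall $\varphi(\tilde s)$ solves the real scalar equation up to a small error $\epsilon$. Then $\varphi(\tilde s\mp C'\epsilon t)\pm C\epsilon$ are super- and subsolutions, for as long as the shifted wall has the same error bound. The added constant absorbs the error in the tails, where $V''>0$, and the shift absorbs it in the core.

Take a fixed finite set of disjoint closed balls and enlarge the whole configuration by a factor $R$, obtaining centres ${\bf x}_j$ and radii $r_j$. Put $s_j=|{\bf x}-{\bf x}_j|-r_j-vt$. Let $X_j$ be the real solution that starts from $\varphi(s_j)$, smoothed at the centre. If $\dot\rho_j=v-2/\rho_j$ and $\rho_j(0)=r_j$, the profile $\varphi(|{\bf x}-{\bf x}_j|-\rho_j)$ has error $O(R^{-2})$. Hence for $t=O(R)$,

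$$X_j=\varphi(|{\bf x}-{\bf x}_j|-\rho_j)+O(1/R),\qquad\rho_j=r_j+vt+O(1). \tag{10}$$

Comparison with exponentials on either side of the wall shows that $X_j$ and its derivatives approach their vacuum values as $O(e^{-\nu|s_j|})$, for some $\nu>0$ fixed by $V$. Our initial condition is the value at $t=0$ of

$$\Phi_*=\sum_je^{i\theta_j}X_j,\qquad{\bf A}_*=0. \tag{11}$$

The same comparison functions, applied to an inward-moving sphere, give one more fact.

**(d) False vacuum is consumed at the wall speed.** Let $u$ be a complex solution of $\dot u=\nabla^2u-F(u)$ with a given bound on $|u|$. For each $\epsilon>0$ there are $\delta_1$ and $C$ with the following property. If $|u|\le\delta_1$ in a ball of radius $(v+\epsilon)t+C$, then $|u|\le X_b/2$ at its centre a time $t$ later.

Indeed, $|u|$ is a subsolution of the real equation. After a fixed time it exceeds $1$ by as little as we please, and for small $\delta_1$ it is still small in the ball, apart from a layer of fixed width. From then on it lies below the inward-moving supersolution, whose error is of the order of its inverse radius.

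## III. PLANAR COLLISIONS

Let the fields depend only on $z$ and $t$, with ${\bf A}$ along $z$, and write $q=Q_z$. The gauge-invariant phase difference of Ref. [4] is $\Delta\theta=\int q\,dz$. Two approaching walls are represented by

$$\Phi_*=e^{i\theta_1}\varphi(z-vt)+e^{i\theta_2}\varphi(-z-vt),\qquad A_*=0. \tag{12}$$

By charge conjugation we may take $\Theta=\theta_2-\theta_1\in[0,\pi)$. The ratio of the two profiles is monotonic, so $q\ge0$ and $\Delta\theta=\Theta$. More generally, we allow any smooth initial data that have no zeros, approach the true vacuum exponentially at both ends, and satisfy $q\ge0$ and $\Delta\theta\le\Theta<\pi$.

As long as $X>0$, Eq. (6) gives

$$\dot q=\partial_z(\partial_zq+2q\,\partial_z\ln X)-X^2q/\sigma. \tag{13}$$

This is a diffusion equation with drift and absorption. Thus $q$ stays non-negative, and

$$\frac{d\Delta\theta}{dt}=-\frac1\sigma\int X^2q\,dz\le0. \tag{14}$$

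We can now show that $X$ cannot reach zero. Let $\Psi=X\exp(i\int_{-\infty}^zq-i\Theta/2)$, which is the field in the axial gauge. It obeys

$$\dot\Psi=\partial_z^2\Psi-U\Psi-i\phi\Psi,\qquad\phi=\sigma^{-1}\int_{-\infty}^zX^2q\,dz'.$$

We have $0\le\phi\le4\pi/\sigma$ and $|\arg\Psi|\le\Theta/2$. Hence ${\rm Re}\,\Psi\ge X\cos(\Theta/2)$ and $|{\rm Im}\,\Psi|\le\tan(\Theta/2)\,{\rm Re}\,\Psi$. It follows that $(\partial_t-\partial_z^2+C_\Theta)\,{\rm Re}\,\Psi\ge0$, with $C_\Theta=\max_{X\le2}|U|+4\pi\sigma^{-1}\tan(\Theta/2)$. Therefore, for $t>t'$,

$$X(t)\ge\cos(\Theta/2)\,e^{-C_\Theta(t-t')}\,e^{(t-t')\partial_z^2}X(t'). \tag{15}$$

This keeps $X$ away from zero on every finite time interval. There is no phase slip, and (14) holds at all times.

The final state is the true vacuum. The energy per unit area is finite, so (5) and (b) imply that $\dot\Phi$ and $j=\sigma\dot A$ tend uniformly to zero. Any late-time limit of translates of $\Psi$ is then a finite-energy solution of $\Psi''=U\Psi$ with zero current. Such a solution is real up to a constant phase. It cannot change sign, because $|\arg\Psi|\le\Theta/2$. Thus $X'^2=2V(X)$, with $X\to1$ at both ends. Since $X'$ can vanish only where $X=1$, we must have $X\equiv1$.

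Consequently $\sup{\cal E}\to0$, and by (8) the convergence is exponential. For $\Delta\theta\neq0$, Eq. (14) then shows that $d\ln\Delta\theta/dt+1/\sigma$ is integrable in time, so

$$\Delta\theta(t)\,e^{t/t_d}\to\text{a positive constant}. \tag{16}$$

The decay time found in Ref. [4] with a frozen modulus is thus exact for (3). The motion of the modulus changes only the prefactor.

## IV. DISTURBANCES OF A SINGLE WALL

To use this result for spherical bubbles, we must know that their walls arrive at each collision undisturbed. We first set ${\bf A}=0$ and ask how fast a disturbance can travel when a wall is present.

Let $u=\varphi(s)+\psi$ be a bounded complex solution of $\dot u=\nabla^2u-F(u)$, with $s=z-vt-z_0$. We do not assume that $\psi$ is small. Suppose only that, for some $\mu>0$ and all ${\bf x}$,

$$\int_{|{\bf x}'-{\bf x}|<1}|\psi({\bf x}',0)|^2\le\mu^2e^{2\kappa|{\bf x}|}. \tag{17}$$

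Fix any speed $c>v$. For every sufficiently small $\kappa$ we can choose $\kappa_1>\kappa$ such that

$$\lambda\equiv2\kappa_1v+13\kappa_1^2<2\kappa c.$$

We shall estimate $\psi$ near the origin at a large time $T$. Constants in this section are independent of $T$, $\mu$ and $z_0$, and $o(1)$ refers to $T\to\infty$.

Regarding complex numbers as real two-vectors, we have

$$\dot\psi=\nabla^2\psi-\partial_\psi W,\qquad W(s,\psi)=V(|\varphi+\psi|)-V(\varphi)-V'(\varphi)\,{\rm Re}\,\psi. \tag{18}$$

Both $W$ and $\partial W/\partial\varphi$ are $O(|\psi|^2)$. Define $h=\frac12|\nabla\psi|^2+W$ and $h_\parallel=\frac12|\psi_z|^2+W$.

We use the known fact that the wall minimizes an exponentially weighted energy [15,16]. To check it, write $-\varphi'=p(\varphi)$, so that $pp'-vp=V'$. For $0\le X\le1$,

$$e^{vs}\big[\tfrac12X'^2+V(X)-V(0)\big]=\tfrac12e^{vs}[X'+p(X)]^2-\frac d{ds}\Big(e^{vs}\int_0^Xp\Big). \tag{19}$$

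Replacing $u$ by $\min(|u|,1)$ does not raise the energy. Hence for any complex $\psi(s)$ of compact support,

$$\int e^{vs}h_\parallel\,ds\ge0. \tag{20}$$

We now need a weight that is proportional to $e^{vs}$ near the wall but decays in all directions. Put $\ell=\epsilon T$, with $\epsilon$ small. Let $\beta(s)$ equal $s$ for $|s|\le\ell$, and satisfy $|\beta|\le2\ell$, $0\le\beta'\le1$ and $\beta''=O(1/\ell)$. With $G(z)=-2\kappa_1\sqrt{z^2+\ell^2}$, set

$$w=e^{H-2\kappa_1|{\bf x}_\perp|},\qquad H=v\beta(s)+G(z-\beta(s)). \tag{21}$$

Then $b\equiv H_z=v\beta'+(1-\beta')G'$, and $b_z=O(1/\ell)$. By convexity of the square,

$$\Omega\equiv\dot H+b^2\le v\beta'G'+(1-\beta')G'^2\le2\kappa_1v+4\kappa_1^2\equiv\lambda_0.$$

In the slab $|s|\le\ell$ we have $b=v$, and $\Omega$ is independent of $z$. Also $w\le e^{C_0\ell-2\kappa_1|{\bf x}|}$ everywhere, and $w\ge e^{-C_0\ell}$ for $|{\bf x}|\le1$. Here and below $C_0$ denotes constants that depend only on $v$.

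Next we check that the false vacuum ahead of the wall is intact. Equation (18) can be read as a linear heat equation with bounded potential, so $|\psi|+|\nabla\psi|\le C\mu e^{\kappa|{\bf x}|}$ at $t=1$. Apply (d) with $\epsilon/8$ in place of $\epsilon$, and define $\varrho$ by $C\mu e^{\kappa\varrho}=\delta_1/2$. For large $T$ and $1\le t\le T$,

$$|\psi|\le X_b\quad\text{if}\quad s\ge\ell/2,\ \ |{\bf x}|\le\varrho-vt-\ell, \tag{22}$$

because at $t=1$ we had $|u|\le\delta_1$ within a distance $v(t-1)+\ell/4$ of any such point. The region beyond this radius has total weight

$${\cal R}(t)=\int_{|{\bf x}|>\varrho-vt-\ell}w\le C\mu^2e^{C_0\ell+2\kappa vt}. \tag{23}$$

Let ${\cal S}=\int w(|\psi|^2+|\nabla\psi|^2)$. If $m\ge0$ is bounded, and independent of $z$ in the slab, then

$$\int wm\,h_\parallel\ge-o(1){\cal S}-C{\cal R}. \tag{24}$$

To see this, consider a line of fixed ${\bf x}_\perp$. In each of the ranges $\ell/2\le\pm s\le\ell$, choose a unit interval that carries a fraction $O(1/\ell)$ of that line's contribution to ${\cal S}$. Cut $\psi$ off across these two intervals and apply (20) between them. Behind them, $W\ge V(|1+\psi|)-o(1)|\psi|^2$. Ahead of them, $W\ge V(|\psi|)-V(0)-o(1)|\psi|^2$, and $V(|\psi|)\ge V(0)$ wherever (22) applies. In the remaining region $W\ge-C$. This proves (24).

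Now define ${\cal M}=\int w(h+\kappa_1^2|\psi|^2)$. Apply (24) to all but a small fixed fraction $\vartheta$ of $h_\parallel$, and use $W\ge-C|\psi|^2$ for that fraction. We obtain

$${\cal M}+C{\cal R}\ge\tfrac14\int w\big(|\nabla_\perp\psi|^2+\kappa_1^2|\psi|^2+\vartheta|\psi_z|^2\big). \tag{25}$$

To find the rate of change of ${\cal M}$, put $P=\dot\psi+b\psi_z$. From (18),

$$(\partial_t+b\partial_z)h=\nabla\cdot\langle P,\nabla\psi\rangle-\langle P,\dot\psi\rangle-b_z|\psi_z|^2-(v-b)W_s,$$

where the brackets denote the real scalar product. Integration by parts gives

$$\begin{aligned}\dot{\cal M}=\int w\Big[&(\Omega+b_z)(h+\kappa_1^2|\psi|^2)-b_z|\psi_z|^2-(v-b)W_s\\&-|P|^2+\langle P,\,2\kappa_1^2\psi-\nabla_\perp\ln w\cdot\nabla_\perp\psi\rangle\Big].\end{aligned} \tag{26}$$

The terms containing $b_z$ are $o(1){\cal S}$. So is the term containing $W_s=O(\varphi'|\psi|^2)$, since $b=v$ in the slab. By (24) with $m=\lambda_0-\Omega$, the term containing $\Omega$ is at most $\lambda_0{\cal M}+o(1){\cal S}+C{\cal R}$. Completing the square bounds the second line of the integrand by $2\kappa_1^2(|\nabla_\perp\psi|^2+\kappa_1^2|\psi|^2)$.

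With (25), these estimates give $\dot{\cal M}\le\lambda{\cal M}+C{\cal R}$ for large $T$. We integrate from $t=1$, where ${\cal M}\le C\mu^2e^{C_0\ell}$, and use (23) and (25). If $\epsilon$ is chosen so that $\lambda+C_0\epsilon<2\kappa c$, the result is

$$\int_{|{\bf x}|<1}|\psi({\bf x},T)|^2\le C\mu^2e^{(\lambda+C_0\epsilon)T}=o(1)\,\mu^2e^{2\kappa cT}. \tag{27}$$

An exponential envelope therefore advances more slowly than $c$, whatever its amplitude.

## V. CONFINEMENT OF THE FLUX

We now restore the gauge field. Its effect on a collision is not small, since it eventually cancels the whole phase difference. At high conductivity, however, its effect over one interval $T$ is small, and this will be enough.

Compare a solution with a background $(\Phi_*,{\bf A}_*)$ that satisfies (3) up to an error $f$, and has $|\Phi_*|,|{\bf D}_*\Phi_*|,|{\bf A}_*|\le K$. Put $\psi=\Phi-\Phi_*$ and ${\bf a}={\bf A}-{\bf A}_*$. Then

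$$\begin{aligned}{\bf D}^2\Phi-{\bf D}_*^2\Phi_*&={\bf D}\cdot({\bf D}\psi-i{\bf a}\Phi_*)-i{\bf a}\cdot{\bf D}_*\Phi_*,\\ {\bf j}-{\bf j}_*&={\rm Im}\big[\Phi^*({\bf D}\psi-i{\bf a}\Phi_*)+\psi^*{\bf D}_*\Phi_*\big].\end{aligned} \tag{28}$$

Let $\|\cdot\|$ be the $L^2$ norm with weight $e^{-|{\bf x}|}$, and let $Z=\|\psi\|^2+\|{\bf a}\|^2+\|f\|^2$. Multiplying the difference equations by $\psi^*$ and ${\bf a}$, we find

$$\frac d{dt}\|\psi\|^2+\|{\bf D}\psi\|^2\le CZ,\qquad\sigma\frac d{dt}\|{\bf a}\|^2\le\tfrac12\|{\bf D}\psi\|^2+CZ. \tag{29}$$

Here $C$ depends only on $V$ and $K$, and no bound on ${\bf A}$ has been used.

Take $\sigma\ge1$ and $\kappa\le1/8$, and measure the local difference by

$${\cal N}({\bf x},t)^2=\int_{|{\bf x}'-{\bf x}|<1}(|\psi|^2+\sqrt\sigma\,{\bf a}^2).$$

Suppose that, for some $\delta\le1$,

$${\cal N}({\bf x},0)\le\mu e^{\kappa|{\bf x}|},\qquad|f|\le\delta\mu e^{\kappa|{\bf x}|}\quad(0\le t\le T). \tag{30}$$

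Gronwall's inequality bounds $\|\psi\|^2+\sqrt\sigma\|{\bf a}\|^2$ and $\int_0^T\|{\bf D}\psi\|^2dt$ by $C_T\mu^2$, with $C_T$ independent of $\sigma$. The second inequality in (29) then gives

$$\sqrt\sigma\|{\bf a}(T)\|^2\le(C+C_T\sigma^{-1/2})\mu^2.$$

To estimate $\psi$, suppose first that the background lies within $\delta$ of a plane wall $\varphi$ for $|{\bf x}|\le L$ and $0\le t\le T$. Let $\psi_0$ solve (18) with the same initial value as $\psi$. The difference $\xi=\psi-\psi_0$ vanishes initially and obeys

$$\dot\xi={\bf D}\cdot({\bf D}\xi-i{\bf A}\psi_0-i{\bf a}\Phi_*)-i{\bf A}\cdot\nabla\psi_0-i{\bf a}\cdot{\bf D}_*\Phi_*+O(|\xi|+|\Phi_*-\varphi||\psi_0|+|f|).$$

Since $|\psi_0|\le C$ and $|\nabla\psi_0|\le C(1+t^{-1/2})$,

$$\frac d{dt}\|\xi\|^2\le C(1+t^{-1/2})(\|\xi\|^2+\|{\bf a}\|^2)+C\|f\|^2+C\big\|(|\Phi_*-\varphi|+|{\bf A}_*|)(|\psi_0|+|\nabla\psi_0|)\big\|^2.$$

The energy estimate for $\psi_0$ with weight $e^{-|{\bf x}|/2}$ bounds the time integral of the last term by $C_T\mu^2(\delta^2+e^{-L/2})$. Thus

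$$\|\xi(T)\|^2\le C_T\mu^2(\sigma^{-1/2}+\delta^2+e^{-L/2}).$$

We choose $T$ large, using (27), and then choose $L$, $1/\delta$ and $\sigma_0$ large. For every $\sigma\ge\sigma_0$ and every $\mu$,

$${\cal N}({\bf 0},T)\le\mu e^{\kappa cT}. \tag{31}$$

If $\mu\ge1$, this holds even when the background is not close to a wall, simply because $\psi$ is bounded. Notice that $\sigma_0$ depends only on $V$, $K$, $c$ and $\kappa$. From now on we fix $\kappa$ with $\kappa c<\nu v$, and fix $\sigma\ge\sigma_0$.

Let us iterate (31) with the background (11), for which $K$ depends only on $V$ and the number of bubbles. Its error comes from cross terms, so $|f|\le Cg$, where

$$g=\max_{j\ne k}e^{-\nu(s_j^++s_k^+)},\qquad s^+=\max(s,0).$$

For a large constant $M$, define

$$\mu({\bf x},t)=M\sup_{{\bf x}',\,0\le t'\le t}g({\bf x}',t')\,e^{-\kappa|{\bf x}-{\bf x}'|+\kappa c(t-t')}. \tag{32}$$

This function has three evident properties:

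$$\mu\ge Mg,\qquad\mu({\bf x},t)\le\mu({\bf x}_0,t)e^{\kappa|{\bf x}-{\bf x}_0|},\qquad\mu({\bf x},t+T)\ge e^{\kappa cT}\mu({\bf x},t).$$

For large $M$, the first two give the bound on $f$ in (30) about any point. Moreover, where $\mu<1$, all but at most one of the $s_j$ exceed $(\ln M)/2\nu$. By (10) the background there is within $\delta$ of a plane wall, once $M$ and $R$ are large.

Starting from ${\cal N}=0$, induction gives ${\cal N}\le\mu$ at every multiple of $T$. Hence, for $t=O(R)$,

$${\cal N}({\bf x},t)\le C\mu({\bf x},t), \tag{33}$$

with $C$ independent of $R$.

The estimate also holds pointwise, in the following form: wherever $\mu$ is bounded, $\psi$, ${\bf A}$ and their derivatives are $O(\mu^{1/2})$. Indeed, the change in ${\bf A}$ over a unit time is $O(\mu)$ locally in $L^2$, and its derivatives are bounded by (b). Interpolation makes these derivatives $O(\mu^{1/2})$. The changes can be summed over the past, since $\mu$ decreases geometrically backwards in time. Ordinary derivatives of $\Phi$ are then bounded, and interpolation applies to $\psi$ as well.

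It remains to evaluate $\mu$. Suppose that the spheres $s_1=0$ and $s_2=0$ first touch at the point ${\bf p}$ and time $t_c$. We call the collision *unobstructed* if $s_k({\bf p},t_c)>0$ for every other bubble. We can then choose $c>v$, independently of $R$, so that

$$|{\bf p}-{\bf x}_k|>r_k+ct_c\qquad(k\ne1,2). \tag{34}$$

For any pair containing one of these other bubbles, we bound its contribution to $g$ by $e^{-\kappa s_k}$. For the pair $(1,2)$ we bound it by $e^{-\lambda_1s_1-\lambda_2s_2}$, with $\lambda_{1,2}=\nu/2\pm\kappa/4$ in either order. Convexity gives

$$s_j({\bf x}',t')\ge s_j({\bf x},t)+\hat{\bf n}_j\cdot({\bf x}'-{\bf x})+v(t-t'),\qquad\hat{\bf n}_j=\nabla s_j({\bf x}).$$

Wherever $\nu|\hat{\bf n}_1+\hat{\bf n}_2|\le\kappa$, we have $|\lambda_1\hat{\bf n}_1+\lambda_2\hat{\bf n}_2|\le\kappa$. Since also $(\lambda_1+\lambda_2)v>\kappa c$, we find there that

$$\mu\le M\exp\Big[-\frac\nu2(s_1+s_2)-\frac\kappa4|s_1-s_2|\Big]+M\max_{k\ne1,2}e^{-\kappa(|{\bf x}-{\bf x}_k|-r_k-ct)}. \tag{35}$$

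Near the contact event the last term is exponentially small in $R$. Neither the flux nor any other product of an earlier collision arrives in time to have an appreciable effect.

## VI. SPHERICAL BUBBLES

We first construct the solution that describes two plane walls coming in from infinity. For a real field such solutions are known [17]. Start (3) from (12) at a large negative time. The argument leading to (33) and (35) gives

$${\cal N}\le Ce^{\nu vt-\kappa|z|/2}, \tag{36}$$

uniformly in the starting time. As that time recedes, a subsequence converges smoothly to a solution $Y_\infty=(\Phi_\infty,{\bf A}_\infty)$ defined for all $t$.

Inequality (15) passes to the limit, so $\Phi_\infty$ has no zeros and Sec. III applies to it. In each approximating solution the phase of $\Phi$ changes by exactly $\Delta\theta_{12}$ along the $z$ axis, because there are no zeros and the values at infinity are fixed. By the uniform bound (36), the same is true of $\Phi_\infty$. Finally, ${\cal E}\to0$ as the depth $|z|+vt$ tends to infinity. This follows from Sec. III if $t\to\infty$, and from (36) if $t$ stays bounded above.

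No other solution, planar or not, has ${\cal N}\le Ce^{\nu vt}$ relative to (12). To see this, use $Y_\infty$ itself as the background, with $f=0$. At sufficiently early times it is everywhere close to a single wall. By (31), the supremum of the difference between the two solutions then grows by at most $e^{\kappa cT}$ in each step. The difference is $O(e^{\nu vt})$ as $t\to-\infty$, and $\kappa c<\nu v$, so it vanishes at early times. By (29) it vanishes always.

Now return to an unobstructed collision of spheres, with $|\Delta\theta_{12}|<\pi$. Let $\tau=R^\gamma$, where $\frac12<\gamma<1$. We call a quantity *negligible* if it decreases faster than every power of $R$. Consider the cylinder

$${\cal C}:\quad|{\bf x}-{\bf p}|\le\alpha R,\quad|t-t_c|\le\tau.$$

For a small fixed $\alpha$, Eq. (35) holds throughout ${\cal C}$ and its last term is negligible. Near the bottom and sides of ${\cal C}$ the first term is negligible too, so the fields there differ negligibly from those of a single bubble.

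Define the depth $d=-\min(s_1,s_2)$, and put $L_1=(1+v)L_0$. Take any sequence of points of ${\cal C}$, with $R\to\infty$, that lie in a layer $d_0\le d\le d_0+L_1$. Near them $\mu$ is bounded, so along a subsequence the fields converge smoothly.

If $\max(s_1,s_2)\to\infty$, then $\mu\to0$ and the limit is a plane wall. Otherwise we may suppose that $s_1$ and $s_2$ stay bounded. The points then lie within $o(R)$ of ${\bf p}$, and $\hat{\bf n}_1+\hat{\bf n}_2\to0$. The background tends to (12), up to the bounded shift in (10), and (35) reduces to (36). By uniqueness the limit is $Y_\infty$.

In either case the limiting point has depth at least $d_0-O(1)$. We can therefore fix $d_0$ so that ${\cal E}\le\delta_0/2$ throughout the layer for all large $R$. The same bound holds for $d\ge d_0$ near the bottom and sides of ${\cal C}$.

Every other point of ${\cal C}$ with $d\ge d_0$ has its whole cylinder (8) inside this region. So there can be no first point at which ${\cal E}$ reaches $\delta_0$. Iterating (8), we find for some $\nu'>0$ that

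$${\cal E}\le Ce^{-\nu'd}+\text{negligible terms}\qquad(d\ge d_0). \tag{37}$$

In particular, $\Phi$ has no zeros in this part of ${\cal C}$.

Consider the piece of the line of centres with $|{\bf x}-{\bf p}|\le\alpha R/2$. At time $t_c+d_0/v$ the field on it is uniformly close to a bounded translate of $\Phi_\infty$. This follows from the convergence just shown near ${\bf p}$, and from (35) farther out. From then until $t_c+\tau$ there are no zeros on this piece, and the end values differ negligibly from $e^{i\theta_1}$ and $e^{i\theta_2}$. The phase change along it is therefore $\Delta\theta_{12}$, up to a negligible error. No multiple of $2\pi$ has been added.

## VII. TRAPPED FLUX

At time $t_c+\tau$, Eq. (37) makes ${\bf Q}$ negligible on this piece of the axis, so that $\int{\bf A}\cdot d{\bf x}=\Delta\theta_{12}$ along it. Close the path with a semicircle of radius $\alpha R/2$, on which ${\bf A}$ is negligible by (35). In the original units, the flux generated by the collision is

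$$\Phi_B=\Delta\theta_{12}/e, \tag{38}$$

up to a negligible error. This is the formula of Ref. [4], now obtained with the modulus free.

We must still show that nothing crosses the line of centres while the other collisions take place. Every point ${\bf x}_0$ of the segment from ${\bf x}_1$ to ${\bf x}_2$ is, at some time, the centre of a ball of radius $v\tau/2$ in which ${\cal E}$ is negligible. For $|{\bf x}_0-{\bf p}|\le\alpha R/2$ we take the time $t_c+\tau$ and use (37).

For the remaining points we take the time at which $d=v\tau$, or $t=0$ if the point is already deeper. In the first case $v(t_c-t)=|{\bf x}_0-{\bf p}|-v\tau$, so $s_1+s_2$ is positive and of order $R$. By (34) and the triangle inequality, the same is true of $|{\bf x}_0-{\bf x}_k|-r_k-ct$. Both terms of (35) are thus negligible. In either case the ball contains the undisturbed interior of bubble 1 or 2, with its original phase.

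Now fix $0<\varepsilon<1$ and choose $\gamma>1-\varepsilon/2$. Equation (7) with $\Lambda=R$, applied from $t=0$, bounds the energy in every unit ball by $CR^3$ for $t\le R^2$. Apply (7) again about ${\bf x}_0$, this time with $\Lambda=R^{1-\varepsilon/2}$. At the time just chosen the weighted energy is negligible, because $\tau/\Lambda$ is a positive power of $R$. It remains negligible for a further time $\Lambda^2$, and so does the integrated dissipation.

By (b) and interpolation, ${\cal E}$, $\dot\Phi$ and $\dot{\bf A}$ stay negligible at ${\bf x}_0$. Hence, up to a negligible error,

$$\int_{{\bf x}_1}^{{\bf x}_2}\nabla\theta\cdot d{\bf x}=\int_{{\bf x}_1}^{{\bf x}_2}{\bf A}\cdot d{\bf x}=\Delta\theta_{12},\qquad t_c+\tau\le t\le R^{2-\varepsilon}. \tag{39}$$

Adding these relations around a ring gives our main result.

*Take any fixed arrangement of disjoint bubbles, enlarged by a factor $R$, with initial data (11). Consider a ring of them in which each bubble has an unobstructed collision with the next. There is a threshold $\sigma_0$, depending only on the rescaled potential and the arrangement, with the following property. Let $\sigma\ge\sigma_0$ and $0<\varepsilon<1$, and suppose that no two neighbours in the ring have opposite phases. Then for all sufficiently large $R$, from a time $o(R)$ after the last of these collisions until $t=R^{2-\varepsilon}$, the Higgs field has no zeros on the polygon joining the centres. Its winding number around the polygon is the integer $n$ of Eq. (1). The flux through the polygon is $2\pi n/e$, with an error smaller than every power of $1/R$.*

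The gap inside the ring is swept out in a time of order $R$, well within this interval. If $n\ne0$, the Higgs field vanishes somewhere on every surface spanning the polygon, so a string is trapped.

For three bubbles, all three collisions are unobstructed exactly when the balls meet in pairs before they have a common point. This is just the condition that they enclose a gap. Now let their phases be independent and uniform. The size $R$ required above depends on the phases, but $\sigma_0$ does not, and opposite phases have probability zero. Bounded convergence then gives

$$\lim_{R\to\infty}{\rm Prob}(\text{nonzero winding})=\tfrac14. \tag{40}$$

## VIII. CONCLUSIONS

In the overdamped Abelian Higgs model, the geodesic rule for large bubbles at high conductivity is a consequence of the field equations.

In a planar collision, the gauge-invariant phase gradient keeps its sign and its integral can only decrease. The field therefore stays within a sector narrower than a half-plane, and cannot pass through zero. This holds for every conductivity and gauge coupling, and the asymptotic equilibration time is exactly $\sigma/e^2\eta^2$.

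In three dimensions, the products of a collision spread at a speed that can be brought arbitrarily close to the wall speed by raising the conductivity. Each unobstructed collision of large bubbles is then locally planar and is unaffected by its predecessors. Thus the flux formula and trapping probability of Ref. [4] hold without freezing the modulus or linearizing the flux transport. Early equilibration of one pair of bubbles does not reduce the probability of trapping a string.

Several questions remain open. We have not computed $\sigma_0$ or the required bubble size, and our threshold may diverge as a collision becomes marginally obstructed. We do not know whether the three-dimensional result holds at every conductivity. It concerns net winding, so it does not exclude transient pairs like those seen in Ref. [11]. Nor does it cover two bubbles that first touch inside a third.

Some damping appears to be necessary, in view of the violations found in Ref. [6]. It would be interesting to restore inertia and find the least friction for which the rule survives. Finally, thermal magnetic fields supply additional trapped flux [4,10,18]. Including them would require a version of (2) with noise.
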